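\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\End}{End}
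\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rad}{rad}

\title{The Hochschild-Serre property beyond procyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a compact $p$-adic Lie group $\Gamma$ act analytically on a Banach space over a nonarchimedean field. In characteristic $p$, we show that if the cohomology of some closed pro-$p$ subgroup is zero, or finite-dimensional, in degrees at most $n$, then so is the cohomology of $\Gamma$. This answers a question of Kedlaya and proves a conjecture of Carter and Kedlaya. Their conjectures on nilpotent subgroups and subalgebras in mixed characteristic turn out to be false in general, but true in the reductive case. We determine exactly the pairs of Lie algebras for which they hold.
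\end{abstract}

\section{Introduction}

Let $\Gamma$ be a compact $p$-adic Lie group, let $H$ be a closed subgroup, and let $M$ be a Banach space over a nonarchimedean field $K$ with an analytic action of $\Gamma$. For $H$ normal, the Hochschild-Serre spectral sequence \cite{hs-groups} gives the implication
\[
H^\bullet(H,M) = 0 \quad \Longrightarrow \quad H^\bullet(\Gamma,M) = 0.
\]
Kedlaya calls this the \emph{HS (Hochschild-Serre) property}. He proved it without any normality assumption when $K$ has characteristic $p$ and $H \cong \Zp$ \cite[Theorem~4.1]{kedlaya}, and asked whether $H$ may be any pro-$p$ subgroup \cite[Question~4.2]{kedlaya}. Carter and Kedlaya \cite[Theorem~4.1]{carter-kedlaya} corrected the proof and showed, still for $H \cong \Zp$, that finite-dimensionality of cohomology also passes from $H$ to $\Gamma$. They conjectured both statements for nilpotent $H$, with the hypothesis imposed on a basis of open subgroups of $H$. There are three versions: in characteristic $p$, in mixed characteristic, and for Lie algebras \cite[Conjectures~5.1, 5.3, 5.6]{carter-kedlaya}.

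This paper settles the question and the three conjectures. Our main result (Theorem~\ref{T:main}) is that in characteristic $p$, vanishing and finite-dimensionality pass to $\Gamma$ from an \emph{arbitrary} closed pro-$p$ subgroup. Moreover, the conclusion in degrees at most $n$ requires the hypothesis only in degrees at most $n$. For vanishing we allow semilinear actions, as is needed in $p$-adic Hodge theory; see Remark~\ref{R:additive} for actions which are only additive. Analyticity cannot be weakened to continuity, even for $H \cong \Zp$ (Example~\ref{E:continuous}).

In mixed characteristic, the conjectures fail for the affine group of the line (Example~\ref{E:affine}). However, all failures are accounted for by finite-dimensional modules. For a nilpotent subalgebra $\fh$ of a Lie algebra $\fg$, either half of the Lie algebra conjecture holds if and only if every composition factor of the $\fg$-module $H_\bullet([\fg,\rad \fg], \overline{K})$ has $0$ among its $\fh$-weights (Theorem~\ref{T:mixed}, and Corollary~\ref{C:mixed} for groups). In particular, the conjectures are true when $\fg$ is reductive.

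The principle that a deep subgroup of $\Gamma$ causes only a small perturbation comes from \cite{kedlaya}, where it is implemented by a homotopy built from a generator of $H$. In its place, we use the two projections of a semidirect product $N \rtimes H$ onto $NH$ and $H$, together with Lazard's bound on the cohomology of $N$. We conclude by successive approximation, in the manner familiar from Tate-Sen theory. In mixed characteristic we combine a perturbation argument with two tools from representation theory: a form of Zuckerman's functor, and Fernando's dichotomy between locally finite and injective operators \cite{fernando}.

Throughout, $K$ is a field complete for a nontrivial nonarchimedean absolute value, with residue characteristic $p$ and valuation ring $\fo$. We fix $\pi \in K$ with $0 < |\pi| < 1$, and write $v = \log_{|\pi|} |\cdot|$ on any Banach space. Cohomology of profinite groups is defined by continuous cochains.

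\section{An approximate HS property for discrete modules}

We first treat torsion coefficients, allowing errors of bounded size.

\begin{defn}
An $\fo$-module $X$ is \emph{$(r,a)$-small} if $\pi^a X$ lies in a submodule of $X$ generated by $r$ elements. A sequence $(X_k)_{k \geq 1}$ of $\fo$-modules is \emph{small} if there is a single pair $(r,a)$ of nonnegative integers such that every $X_k$ is $(r,a)$-small. It is \emph{negligible} if moreover one can take $r=0$.
\end{defn}

\begin{lemma} \label{L:serre class}
Small (resp.\ negligible) sequences are stable under termwise submodules, quotients, and extensions.
\end{lemma}
\begin{proof}
Quotients preserve the parameters $(r,a)$, and in an extension the parameters add. Every ideal of $\fo$ is $(1,1)$-small, so every submodule of $\fo^r$, and hence of any module with $r$ generators, is $(r,r)$-small. Therefore a submodule of an $(r,a)$-small module is $(r,a+r)$-small.
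\end{proof}

\begin{theorem}[Lazard] \label{T:lazard}
A compact $p$-adic Lie group $\Gamma$ has an open normal pro-$p$ subgroup $U$ such that $\dim H^j(J,\Fp) \leq 2^{\dim \Gamma}$ for all closed subgroups $J \subseteq U$ and all $j$.
\end{theorem}
\begin{proof}
Choose $U$ admitting a $p$-valuation. Then $J$ is a complete $p$-valued group of rank $\dim J$. By \cite[V.2.2.2]{lazard}, the $\Zp[[J]]$-module $\Zp$ has a resolution whose $j$-th term is free of rank $\binom{\dim J}{j}$.
\end{proof}

\begin{prop} \label{P:discrete}
Assume that $K$ has characteristic $p$. Let $\Gamma, U$ be as in Theorem~\ref{T:lazard} and let $H$ be a closed pro-$p$ subgroup of $\Gamma$. For each $k$, let $N_k \subseteq U$ be an open normal subgroup of $\Gamma$, put $G_k = N_k H$, and let $A_k$ be an $\fo[G_k/N_k]$-module, with the discrete topology. If $(H^i(H,A_k))_k$ is small (resp.\ negligible) for each $i<n$, then so is the sequence of kernels of the restriction maps
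\[
H^n(G_k,A_k) \to H^n(H,A_k).
\]
\end{prop}
\begin{proof}
We treat small sequences; the other case is identical. We omit $k$ from the notation and induct on $n$, the case $n=0$ being clear. By the induction hypothesis and Lemma~\ref{L:serre class}, $H^i(G,A)$ is small for $i<n$.

Let $P$ be $G$ or $H$, and let $V$ be a representation of $P$ over $\Fp$ (depending on $k$) of dimension at most $2^{\dim \Gamma}$. As $P$ is pro-$p$, the module $V \otimes_{\Fp} A$ is a successive extension of at most $2^{\dim \Gamma}$ copies of $A$. Hence
\begin{equation} \label{eq:twist}
H^i(P, V \otimes_{\Fp} A) \text{ is small for } i<n.
\end{equation}

Form $E = N \rtimes H$ using conjugation in $\Gamma$. Multiplication is a surjective homomorphism $E \to G$ whose kernel $J$ is isomorphic to $N \cap H$. We let $E$ act on $A$ through $G$, so that both $J$ and $N$ act trivially. The restriction map factors as
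\[
H^n(G,A) \to H^n(E,A) \to H^n(H,A),
\]
and it suffices to show that each arrow has small kernel.

The first arrow is an edge map of the spectral sequence
\[
E_2^{i,j} = H^i(G, H^j(J,\Fp) \otimes A) \Longrightarrow H^{i+j}(E,A).
\]
Its kernel is a successive extension of subquotients of the terms $E_2^{n-s,s-1}$ for $2 \leq s \leq n$. These are small by Theorem~\ref{T:lazard} and \eqref{eq:twist}.

The second arrow has a section, namely inflation along $E \to E/N = H$. Its kernel is thus isomorphic to the cokernel of inflation. In the spectral sequence
\[
E_2^{i,j} = H^i(H, H^j(N,\Fp) \otimes A) \Longrightarrow H^{i+j}(E,A),
\]
this cokernel is a successive extension of subquotients of the terms $E_2^{i,n-i}$ for $0 \leq i<n$. These are small for the same reason.
\end{proof}

\section{Analytic actions on Banach spaces} \label{sec:analytic}

This section provides the passage between Banach and torsion coefficients.

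\begin{hypothesis}
In \S\ref{sec:analytic} and \S\ref{sec:char p}, $\Gamma$ denotes a compact $p$-adic Lie group.
\end{hypothesis}

\begin{defn} \label{D:analytic}
A \emph{Banach $\Gamma$-module} is a Banach space $M$ over $K$ with a continuous action of $\Gamma$ which is semilinear for some continuous isometric action of $\Gamma$ on $K$. It is \emph{linear} if the action on $K$ is trivial. Following \cite[Definition~3.5]{kedlaya}, it is \emph{analytic} if there are an open subgroup $\Gamma_0$ and a constant $c<1$ such that $|(\gamma-1)m| \leq c|m|$ for all $\gamma \in \Gamma_0$ and $m \in M$.

Suppose that $M$ is analytic. We have $\gamma^p-1 \equiv (\gamma-1)^p$ modulo $p(\gamma-1)$ in $\ZZ[\gamma]$, and the $p^j$-th powers in $\Gamma_0$ form a neighborhood of $1$. Hence the operator norm of $\gamma-1$ tends to $0$ as $\gamma \to 1$. After passing to the equivalent norm $\sup_\gamma |\gamma m|$, we always assume that $\Gamma$ acts by isometries. For a closed subgroup $G$, we give the continuous cochain complex $C^\bullet(G,M)$ the supremum norm.
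\end{defn}

\begin{lemma} \label{L:open}
Assume that $K$ has characteristic $p$, and let $M$ be a Banach $\Gamma$-module, linear wherever dimensions are mentioned.
\begin{enumerate}
\item[(a)] Let $P \subseteq \Gamma$ be a closed pro-$p$ subgroup and let $P'$ be open in $P$. If $H^i(P,M)$ is zero (resp.\ finite-dimensional), then so is $H^i(P',M)$.
\item[(b)] Let $N$ be open and normal in $\Gamma$. If $H^i(N,M)$ is zero (resp.\ finite-dimensional) for $i<n$, then so is the kernel of $H^n(\Gamma,M) \to H^n(N,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Shapiro's lemma, $H^i(P',M) = H^i(P, \Map(P/P',\Fp) \otimes M)$. The coefficient module is a successive extension of finitely many copies of $M$, the extensions being split as topological groups. This gives (a). Part (b) follows from the Hochschild-Serre spectral sequence for the finite quotient $\Gamma/N$.
\end{proof}

\begin{lemma} \label{L:complex}
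Let $C^\bullet$ be a complex of Banach spaces over $K$ with linear differentials of norm at most $1$. Let $C_0^\bullet$ be the subcomplex of closed unit balls, and let $B^i \subseteq Z^i \subseteq C^i$ be the coboundaries and cocycles.
\begin{enumerate}
\item[(a)] If $B^i$ is closed, then the torsion submodule of $H^i(C_0^\bullet)$ is killed by a power of $\pi$.
\item[(b)] If $H^i(C^\bullet)$ is finite-dimensional (resp.\ zero), then $B^i$ is closed. If in addition $B^{i+1}$ is closed, then $(H^i(C_0^\bullet/\pi^k))_k$ is small (resp.\ negligible).
\item[(c)] Let $Z$ be a closed subspace with $B^i \subseteq Z \subseteq Z^i$, with unit ball $Z_0$. If the image of $Z_0$ in $H^i(C_0^\bullet/\pi^k)$ is $(r,a)$-small for some $k>a$, then $\dim Z/B^i \leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the open mapping theorem for $C^{i-1} \to B^i$.

For (b), represent a basis of $H^i(C^\bullet)$ by $r$ cocycles in $C_0^i$. The resulting surjection $C^{i-1} \oplus K^r \to Z^i$ is open. Hence $Z^i \setminus B^i$ is open in $Z^i$, and $H^i(C_0^\bullet)$ is $(r,a)$-small for some $a$. Now apply (a) in degree $i+1$ and the exact sequence
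\[
H^i(C_0^\bullet) \to H^i(C_0^\bullet/\pi^k) \to H^{i+1}(C_0^\bullet)[\pi^k].
\]

In (c), there are $z_1,\dots,z_r \in Z_0$ such that each $z \in Z_0$ satisfies
\[
\pi^a z = \sum_j c_j z_j + dy + \pi^{k-a} (\pi^a z')
\]
for some $c_j \in \fo$, $y \in C_0^{i-1}$, $z' \in C_0^i$. This equation forces $z' \in Z_0$, so we may repeat the process with $z'$. The resulting series converge because $k>a$, and they give $\pi^a z \in \sum_j \fo z_j + dC_0^{i-1}$.
\end{proof}

For a semilinear action the differential is not $K$-linear, and the usual open mapping theorem does not apply. We will use the following substitute.

\begin{lemma} \label{L:open mapping}
Let $d: X \to Y$ be an additive map of Banach spaces over $K$ with closed image. Suppose that $v(dx) \geq v(x)$ and
\begin{equation} \label{eq:almost linear}
v(d(\pi^e x) - \pi^e dx) \geq v(x) + e + 8pq
\end{equation}
for all $x \in X$, $q \in \{1,p,p^2,\dots\}$, and $e \in q\ZZ$. Then there is a constant $\ell$ such that each $y \in d(X)$ has a preimage $x$ with $v(x) \geq v(y) - \ell$.
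\end{lemma}
\begin{proof}
Write $X_s, Y_s$ for the balls defined by $v \geq s$. The complete group $d(X)$ is the union of the subgroups $d(X_{-m})$. By Baire's theorem, there is an integer $m \geq 1$ such that $d(X) \cap Y_m$ lies in the closure of $d(X_{-m})$.

Suppose that $x \in X_s$ and $dx \in Y_{s+L}$ with $L \geq 8m$. Choose a power $q$ of $p$ with $q \leq L/4 < pq$, and then $e \in q\ZZ$ with $m \leq s+L+e < m+q$. Since $8pq > 2L$, \eqref{eq:almost linear} gives $d(\pi^e x) \in Y_m$. We can therefore find $x' \in X_{-m}$ with $d(\pi^e x - x') \in Y_{s+e+2L}$. For $x_1 = \pi^{-e} x'$ we have
\[
v(x_1) \geq -m-e > s+L-2m-q \geq s+L/2.
\]
In particular $\pi^e x - x' \in X_{s+e}$. Applying \eqref{eq:almost linear} to this element, with exponent $-e$, yields $d(x-x_1) \in Y_{s+2L}$.

Repeat this with $(x-x_1, 2L)$ in place of $(x,L)$, and so on. We obtain a convergent sum $x_1 + x_2 + \cdots \in X_{s+L/2}$ with the same image as $x$. Thus whenever $v(y) - v(x) \geq 8m$ for a preimage $x$ of $y \neq 0$, another preimage has at most half this difference. We may take $\ell = 8m$.
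\end{proof}

\section{The HS property in characteristic $p$} \label{sec:char p}

\begin{theorem} \label{T:main}
Assume that $K$ has characteristic $p$. Let $H$ be any closed pro-$p$ subgroup of $\Gamma$, let $M$ be an analytic Banach $\Gamma$-module, and let $n \geq 0$.
\begin{enumerate}
\item[(a)] If $H^i(H,M) = 0$ for all $i \leq n$, then $H^i(\Gamma,M) = 0$ for all $i \leq n$.
\item[(b)] If $M$ is linear and $\dim_K H^i(H,M) < \infty$ for all $i \leq n$, then $\dim_K H^i(\Gamma,M) < \infty$ for all $i \leq n$.
\end{enumerate}
\end{theorem}

We deduce this from a sharper statement about linear modules, which stands in for the inflation-restriction sequence.

\begin{prop} \label{P:kernel}
Let $K,H,M$ be as in Theorem~\ref{T:main}, with $M$ linear. Suppose that $H^i(H,M)$ is finite-dimensional (resp.\ zero) for $i<n$, and that the coboundaries are closed in $C^n(H,M)$. Then the kernel of $H^n(\Gamma,M) \to H^n(H,M)$ is finite-dimensional (resp.\ zero).
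\end{prop}
\begin{proof}
Let $M_0$ be the unit ball of $M$ and put $A_k = M_0/\pi^k M_0$. For any closed subgroup $G$, the unit ball of $C^\bullet(G,M)$ is $C^\bullet(G,M_0)$, and its reduction modulo $\pi^k$ is $C^\bullet(G,A_k)$. Take $U$ as in Theorem~\ref{T:lazard} and let $N_k$ be the kernel of the action of $U$ on $A_k$. It is normal in $\Gamma$, and it is open because $M$ is analytic. Put $G_k = N_k H$.

By Lemma~\ref{L:complex}(b), the coboundaries are closed in $C^i(H,M)$ for all $i \leq n$, and $(H^i(H,A_k))_k$ is small (resp.\ negligible) for all $i<n$.

Fix $i \leq n$. Let $Z^{(k)} \subseteq C^i(G_k,M)$ be the closed subspace of cocycles whose restriction to $H$ is a coboundary. Let $X_k$ be the image of its unit ball in $H^i(G_k,A_k)$. An element of this unit ball restricts to a torsion class in $H^i(H,M_0)$. By Lemma~\ref{L:complex}(a), there is thus an $a$ independent of $k$ such that
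\[
\pi^a X_k \subseteq \ker\bigl(H^i(G_k,A_k) \to H^i(H,A_k)\bigr).
\]
Proposition~\ref{P:discrete} and Lemma~\ref{L:serre class} show that $(X_k)_k$ is small (resp.\ negligible). Since its parameters do not depend on $k$, Lemma~\ref{L:complex}(c) applies to $Z^{(k)}$ for all large $k$. For such $k$, the kernel of $H^i(G_k,M) \to H^i(H,M)$ is finite-dimensional (resp.\ zero).

Choose one $k$ which works for all $i \leq n$. Then $H^i(G_k,M)$ is finite-dimensional (resp.\ zero) for $i<n$. As $G_k$ is pro-$p$, the same holds for $H^i(N_k,M)$ by Lemma~\ref{L:open}(a). By Lemma~\ref{L:open}(b), it then holds for the kernel of $H^n(\Gamma,M) \to H^n(N_k,M)$, which contains the kernel of $H^n(\Gamma,M) \to H^n(G_k,M)$. So both arrows in $H^n(\Gamma,M) \to H^n(G_k,M) \to H^n(H,M)$ have finite-dimensional (resp.\ zero) kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For linear $M$, apply Proposition~\ref{P:kernel} in each degree up to $n$; the coboundaries are closed by Lemma~\ref{L:complex}(b). It remains to prove (a) for semilinear $M$.

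By Lemma~\ref{L:open}(a), we may shrink $H$ so that $v(h(\pi)/\pi - 1) \geq 8p$ for all $h \in H$. Since $K$ has characteristic $p$, we get $v(h(\pi^e)/\pi^e - 1) \geq 8pq$ whenever the power $q$ of $p$ divides $e$. For $f \in C^{i-1}(H,M)$ we have
\[
(d(\pi^e f) - \pi^e df)(h_1,\dots,h_i) = (h_1(\pi^e) - \pi^e)\, h_1 f(h_2,\dots,h_i),
\]
so $d$ satisfies \eqref{eq:almost linear}. For $1 \leq i \leq n$, its image is the closed group of $i$-cocycles. By Lemma~\ref{L:open mapping}, there is an $\ell$ such that
\begin{equation} \label{eq:bounded}
\text{every cocycle $z$ on $H$ of degree at most $n$ equals $dy$ with $v(y) \geq v(z) - \ell$.}
\end{equation}

Let $M'$ be the group of series $\sum_{j \in \ZZ} m_j u^j$ with $m_j \in M$ and $v(m_j) + j \to \infty$ as $|j| \to \infty$, with the valuation $\min_j (v(m_j)+j)$. It is a Banach space over $\Fp((u))$, on which the coefficientwise action of $\Gamma$ is linear and analytic. By compactness, a continuous cochain with values in $M'$ is a series $\sum f_j u^j$ of continuous $M$-valued cochains with $v(f_j) + j \to \infty$. Applying \eqref{eq:bounded} to each coefficient gives $H^i(H,M') = 0$ for $i \leq n$. By the linear case, $H^i(\Gamma,M') = 0$ for $i \leq n$. Finally, $M$ is a direct summand of the topological $\Gamma$-module $M'$.
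\end{proof}

\begin{remark}
Theorem~\ref{T:main}(a) answers \cite[Question~4.2]{kedlaya}. Any basis of open subgroups of a closed subgroup of $\Gamma$ contains a pro-$p$ group, so the theorem also gives both parts of \cite[Conjecture~5.1]{carter-kedlaya}, with no nilpotence hypothesis. The pro-$p$ condition in the theorem cannot be omitted, by examples of Naumann and Serre \cite[Examples~2.6, 2.7]{kedlaya}.
\end{remark}

\begin{remark} \label{R:additive}
The vanishing statements in \cite{kedlaya, carter-kedlaya} do not specify how the action interacts with scalars, and we have read them as concerning semilinear actions. Their proofs use a bounded inverse of $\eta-1$ for a generator $\eta$ of $H$, for which \eqref{eq:bounded} is the counterpart. Our proof uses semilinearity only to obtain \eqref{eq:bounded}. So the conclusion of Theorem~\ref{T:main}(a) holds for any analytic action by bounded additive maps which satisfies \eqref{eq:bounded}.
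\end{remark}

\section{The HS property for weight modules} \label{sec:weights}

In characteristic $0$ a representation of a pro-$p$ group need not be unipotent, so \eqref{eq:twist} breaks down. We prepare for this case with some pure algebra.

\begin{hypothesis}
In \S\ref{sec:weights}, let $\fg$ be a finite-dimensional Lie algebra over an algebraically closed field $F$ of characteristic $0$, and let $\fh$ be a nilpotent subalgebra. Put $\fn = [\fg, \rad \fg]$.
\end{hypothesis}

\begin{defn}
For a character $\lambda$ of $\fh$, let $F_\lambda$ be the corresponding one-dimensional module and let $J_\lambda \subset U(\fh)$ be its annihilator. For an $\fh$-module $X$, let $X^\lambda$ be the set of vectors killed by a power of $J_\lambda$. We call $\lambda$ a \emph{weight} of $X$ if $X^\lambda \neq 0$. Put $\Theta X = \bigoplus_\lambda X^\lambda$, and call $X$ a \emph{weight module} if $\Theta X = X$. Finite-dimensional modules are weight modules. If $X$ is a $\fg$-module, then $\fg^\alpha X^\lambda \subseteq X^{\alpha+\lambda}$, so $\Theta X$ is a $\fg$-submodule. Let $\Lambda$ be the additive group generated by the weights of $\fg$.

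We say that $(\fg,\fh)$ satisfies the \emph{zero weight condition} if $0$ is a weight of every composition factor of the $\fg$-module $H_\bullet(\fn,F)$.
\end{defn}

\begin{remark} \label{R:cases}
The condition holds if $\fh$ acts nilpotently on $\fn$. In particular, it holds if $\fg$ is reductive, as then $\fn = 0$. If $\fg$ is solvable, the composition factors are characters, and the condition holds if and only if $\fh$ acts nilpotently on $\fg$ (consider $H_1(\fn,F) = \fn/[\fn,\fn]$).
\end{remark}

\begin{remark} \label{R:facts}
Besides the Hochschild-Serre spectral sequence for an ideal, we use three known facts.
\begin{enumerate}
\item[(a)] For a $\fg$-module $X$ there is a spectral sequence \cite[\S 2]{hs-lie}
\[
E_1^{i,j} = H^j(\fh, \Hom(\wedge^i(\fg/\fh), X)) \Longrightarrow H^{i+j}(\fg,X).
\]
\item[(b)] The elements of $\fg$ acting locally finitely on a $\fg$-module $X$ form a subalgebra $\fg[X]$ (Fernando \cite{fernando}, Kac \cite{kac}). By the Poincar\'e-Birkhoff-Witt theorem, $X$ is a union of finite-dimensional $\fg[X]$-modules.
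\item[(c)] The ideal $J_\lambda$ of the noetherian ring $U(\fh)$ is generated by a centralizing sequence, so it has the Artin-Rees property \cite[4.2.7]{mcconnell-robson}: for each left ideal $L$ and each $s$, there is a $t$ with $L \cap J_\lambda^t \subseteq J_\lambda^s L$.
\end{enumerate}
\end{remark}

\begin{lemma} \label{L:simple}
A simple finite-dimensional $\fg$-module $V$ has $H^\bullet(\fg,V) \neq 0$ if and only if it is a composition factor of $H_\bullet(\fn,F)$. Consequently, the zero weight condition holds if and only if $H^\bullet(\fg,V) = 0$ for every finite-dimensional $\fg$-module $V$ with $V^0 = 0$.
\end{lemma}
\begin{proof}
The ideal $\fn$ kills the simple module $V$, and $\fg/\fn$ is reductive \cite[I.5.3, I.6.4]{bourbaki}. So there is a spectral sequence
\[
\Ext^i_{\fg/\fn}(H_j(\fn,F), V) \Longrightarrow H^{i+j}(\fg,V).
\]
Over a reductive Lie algebra, all Ext groups between nonisomorphic simple finite-dimensional modules vanish. Hence the $j$-th row is zero if $V$ does not occur in $H_j(\fn,F)$. If $V$ does occur, it is a quotient of $H_j(\fn,F)$, and for the least such $j$ we get $H^j(\fg,V) = \Hom_\fg(H_j(\fn,F),V) \neq 0$. The last assertion follows by d\'evissage.
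\end{proof}

\begin{prop} \label{P:weight}
Assume the zero weight condition, and let $m$ be a positive integer. If a $\fg$-module $X$ is a weight module with no weight in $m\Lambda$, then $H^\bullet(\fg,X) = 0$.
\end{prop}
\begin{proof}
The hypothesis passes to subquotients, and cohomology commutes with directed unions. By Zorn's lemma, it is enough to show that every nonzero $X$ as in the statement has a nonzero submodule with zero cohomology. We replace $X$ by a nonzero submodule for which $\ff = \fg[X]$ has maximal dimension, and prove that $H^\bullet(\fg,X) = 0$.

For $x \in \fg$, the vectors on which $x$ acts finitely form a $\fg$-submodule of $X$. By maximality this submodule is zero when $x \notin \ff$, so such an $x$ acts injectively. We have $\fh \subseteq \ff$. Let $\alpha_1,\dots,\alpha_s$ be the weights of $\fg/\ff$, and let $\Lambda' \subseteq \Lambda$ be the group they generate. Each $\fg^{\alpha_i}$ contains an element outside $\ff$, so the set of weights of $X$ is stable under adding $\alpha_i$. By such additions we can move any element of $\Lambda'$ into $m\Lambda$. Thus $X$ has no weight in $\Lambda'$.

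Let $\fa$ be the subalgebra generated by the spaces $\fg^\alpha$ with $\alpha \notin \Lambda'$. It is contained in $\ff$. It is an ideal, since the sum of these spaces is stable under bracketing with $\fg^\beta$ for $\beta \in \Lambda'$. The weights of $\fg/\fa$ lie in $\Lambda'$. Put $\fb = \fa + \fh \subseteq \ff$. For a $\fb$-module $Y$ which is a weight module, set
\[
\Phi^j(Y) = \bigoplus_{\lambda \in \Lambda'} H^j(\fa,Y)^\lambda.
\]
These functors have long exact sequences and commute with directed unions.

Let $\fc$ be $\fb$ or $\fg$, and suppose that $Y$ is a $\fc$-module. Then $\Phi^j(Y)$ is a direct summand of the $\fc/\fa$-module $H^j(\fa,Y)$. The complementary summand has no $\fc/\fa$-cohomology, because its cochain complex does not have the weight $0$, while $\fh$ acts trivially on the cohomology. We thus have a spectral sequence
\begin{equation} \label{eq:Phi}
H^i(\fc/\fa, \Phi^j(Y)) \Longrightarrow H^{i+j}(\fc,Y).
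\end{equation}
It has the following consequence.
\begin{enumerate}
\item[$(*)$] If $Y$ is a finite-dimensional $\fc$-module with no weight in $\Lambda'$ and $\Phi^\bullet(Y) \neq 0$, then some simple finite-dimensional $\fc$-module with no weight in $\Lambda'$ has nonzero $\fc$-cohomology.
\end{enumerate}
Indeed, take the least $j$ with $\Phi^j(Y) \neq 0$ and put $Y' = Y \otimes \Phi^j(Y)^\vee$. Then $Y'$ has no weight in $\Lambda'$, and $\Phi^i(Y') = \Phi^i(Y) \otimes \Phi^j(Y)^\vee$ for all $i$. By \eqref{eq:Phi}, $H^j(\fc,Y') = \End_\fc(\Phi^j(Y)) \neq 0$, so some composition factor of $Y'$ will do.

Now suppose that $H^\bullet(\fg,X) \neq 0$. By \eqref{eq:Phi} we have $\Phi^\bullet(X) \neq 0$, so $\Phi^\bullet(Y) \neq 0$ for some finite-dimensional $\fb$-submodule $Y$ of $X$. By $(*)$, there is a simple finite-dimensional $\fb$-module $W$ with no weight in $\Lambda'$ and with $H^\bullet(\fb,W) \neq 0$. In particular $\Phi^\bullet(W) \neq 0$. By Lemma~\ref{L:simple} applied to $\fb$, the module $W$ is a composition factor of $\wedge^\bullet \fb \subseteq \wedge^\bullet \fg$. It is therefore a $\fb$-composition factor of some simple finite-dimensional $\fg$-module $V$.

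Choose a simple $\fb$-submodule $V_0$ of $V$, and put $V_{-1} = 0$ and $V_{i+1} = V_i + \fg V_i$ for $i \geq 0$. These are $\fb$-submodules which exhaust $V$, and the action gives $\fb$-equivariant surjections
\[
(\fg/\fa) \otimes (V_i/V_{i-1}) \to V_{i+1}/V_i.
\]
The $\fb$-composition factors of $\fg/\fa$ are characters of $\fb/\fa$ lying in $\Lambda'$. Hence every $\fb$-composition factor of $V$ is a twist of $V_0$, and so also of $W$, by a character of $\fb/\fa$ lying in $\Lambda'$. It follows that $V$ has no weight in $\Lambda'$. It also follows that the least $j$ with $\Phi^j \neq 0$ is the same for all of these composition factors. For this $j$ we have $\Phi^{j-1}(V/V_0) = 0$, so the nonzero space $\Phi^j(V_0)$ injects into $\Phi^j(V)$. Now $(*)$ for $\fc = \fg$ contradicts Lemma~\ref{L:simple}.
\end{proof}

\begin{prop} \label{P:algebraic}
Assume the zero weight condition, and let $m$ be a positive integer. If $M$ is any $\fg$-module with $H^\bullet(\fh, M \otimes F_\lambda) = 0$ for all $\lambda \in m\Lambda$, then $H^\bullet(\fg,M) = 0$.
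\end{prop}
\begin{proof}
Let $I$ be an injective $\fg$-module. It is injective over $\fh$, as $U(\fg)$ is free over $U(\fh)$. Each $I^\lambda$ is also injective over $\fh$. Indeed, by Remark~\ref{R:facts}(c), a map from a left ideal $L$ to $I^\lambda$ kills $L \cap J_\lambda^t$ for some $t$. It therefore extends to a map $U(\fh)/J_\lambda^t \to I$, whose image lies in $I^\lambda$.

Since $U(\fh)$ is noetherian, $\Theta I$ is injective over $\fh$ and splits off from $I$. Thus $I/\Theta I$ is an injective $\fh$-module with no nonzero finite-dimensional submodule. By Remark~\ref{R:facts}(a), $H^\bullet(\fg, I/\Theta I) = 0$. So $\Theta I$ is $\fg$-acyclic. As $\Theta$ does not change $\fg$-invariants, we get a Grothendieck spectral sequence
\[
H^i(\fg, R^j\Theta(M)) \Longrightarrow H^{i+j}(\fg,M).
\]
Here $R^j\Theta(M)$ is a weight module with
\[
R^j\Theta(M)^\lambda = \varinjlim_t \Ext^j_\fh(U(\fh)/J_\lambda^t, M).
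\]
This is zero for $\lambda \in m\Lambda$, because $U(\fh)/J_\lambda^t$ is a finite successive extension of copies of $F_\lambda$. We conclude by Proposition~\ref{P:weight}.
\end{proof}

\section{The HS property in mixed characteristic} \label{sec:mixed}

\begin{hypothesis}
In \S\ref{sec:mixed}, assume that $K$ has characteristic $0$. A \emph{Banach module} for a Lie algebra is a Banach space over $K$ on which it acts by bounded linear operators.
\end{hypothesis}

\begin{theorem} \label{T:mixed}
Let $\fh$ be a nilpotent subalgebra of a finite-dimensional Lie algebra $\fg$ over $K$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every Banach $\fg$-module $M$ with $H^\bullet(\fh,M) = 0$ has $H^\bullet(\fg,M) = 0$.
\item[(b)] Every Banach $\fg$-module $M$ with $\dim H^\bullet(\fh,M) < \infty$ has $\dim H^\bullet(\fg,M) < \infty$.
\item[(c)] The pair $(\fg,\fh)$ satisfies the zero weight condition over $\overline{K}$.
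\end{enumerate}
In particular, (a) and (b) hold whenever $\fg$ is reductive.
\end{theorem}
\begin{proof}
Suppose that (c) fails. Lemma~\ref{L:simple} gives a finite-dimensional module $V$ with $V^0 = 0$ and $H^\bullet(\fg,V) \neq 0$. We have $H^\bullet(\fh,V) = 0$, since the cochain complex does not have the weight $0$. Descend $V$ to a finite extension of $K$ and view it as a module over $K$. Its tensor product with an infinite-dimensional Banach space with trivial action violates both (a) and (b).

Now assume (c), and let $H^\bullet(\fh,M)$ be zero (resp.\ finite-dimensional). After a finite extension of $K$, we may assume that the weights of $\fg$ are defined over $K$. Let $(C^\bullet,d)$ be the Chevalley-Eilenberg complex of $\fh$ with values in $M$, with norms scaled so that $d$ has norm at most $1$. The complex for $M \otimes K_\lambda$ is $(C^\bullet, d + \lambda \wedge)$.

By Lemma~\ref{L:complex}(b), there is a pair $(r,a)$, with $r=0$ in the vanishing case, such that every $H^i(C_0^\bullet/\pi^k)$ is $(r,a)$-small. Fix $k>a$. For $\lambda$ close to $0$, the two differentials agree on $C_0^\bullet/\pi^k$. Lemma~\ref{L:complex}(c) then shows that $H^\bullet(\fh, M \otimes K_\lambda)$ is zero (resp.\ finite-dimensional). As $\Lambda$ is finitely generated and $|p|<1$, this applies to all $\lambda \in p^N\Lambda$ for some $N$. In the vanishing case, Proposition~\ref{P:algebraic} for $M \otimes_K \overline{K}$ and $m = p^N$ now gives (a).

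For (b), let $Q(V)$ be the cokernel of the map from a $K$-vector space $V$ to its algebraic double dual. The functor $Q$ is $K$-linear and exact, and it kills precisely the finite-dimensional spaces. It thus commutes with the cohomology of finite-dimensional Lie algebras. So $H^\bullet(\fh, Q(M) \otimes K_\lambda) = 0$ for $\lambda \in p^N\Lambda$. By Proposition~\ref{P:algebraic} again, $Q(H^\bullet(\fg,M)) = H^\bullet(\fg,Q(M)) = 0$.
\end{proof}

\begin{remark} \label{R:comparison}
Let $M$ be a linear analytic Banach module for a compact $p$-adic Lie group $G$. The action is continuous for the operator norm, so near $1$ it is the exponential of a Banach module structure for $\Lie G$. There is a natural isomorphism
\[
H^\bullet(G,M) \cong H^\bullet(\Lie G, M)^G.
\]
This is Lazard's comparison theorem \cite[V.2.4.10]{lazard}, in the form for infinite-dimensional coefficients given by \cite[Theorems~1.3, 1.7]{rjrc} (view $M$ over $\Qp$); see also \cite{tamme}. For small $x \in \Lie G$, let $L_x$ be its action on the Chevalley-Eilenberg complex. Then $\exp(L_x) - 1$ is the composition of the null-homotopic map $L_x$ with a chain map. Hence an open subgroup of $G$ acts trivially on $H^\bullet(\Lie G,M)$, and $H^\bullet(G',M) \cong H^\bullet(\Lie G,M)$ for all sufficiently small open subgroups $G'$.
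\end{remark}

\begin{cor} \label{C:mixed}
Let $\Gamma$ be a compact $p$-adic Lie group and let $H$ be a closed subgroup with nilpotent Lie algebra. Put $\fg = K \otimes \Lie \Gamma$ and $\fh = K \otimes \Lie H$.
\begin{enumerate}
\item[(a)] Suppose that the zero weight condition holds, for instance that $\fg$ is reductive. Let $M$ be a linear analytic Banach $\Gamma$-module. If $H^\bullet(H',M)$ is zero (resp.\ finite-dimensional) for all $H'$ in a basis of open subgroups of $H$, then so is $H^\bullet(\Gamma,M)$.
\item[(b)] If the zero weight condition fails, then both assertions of (a) fail for $H \cap \Gamma' \subseteq \Gamma'$, for every sufficiently small open subgroup $\Gamma'$ of $\Gamma$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorem~\ref{T:mixed} with Remark~\ref{R:comparison}. For (b), note that by the Campbell-Hausdorff formula, a Banach $\fg$-module exponentiates to an analytic module for any sufficiently small $\Gamma'$.
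\end{proof}

\section{Counterexamples}

The examples below mark the limits of the preceding results. The first disproves both parts of \cite[Conjectures~5.3, 5.6]{carter-kedlaya}.

\begin{example} \label{E:affine}
Let $K$ have characteristic $0$. Let $\Gamma$ be the group of maps $x \mapsto ax+b$ with $a \in 1+p^2\Zp$ and $b \in \Zp$, and let $H \cong \Zp$ be the subgroup $b=0$. Let $\Gamma$ act on $M = K$ through multiplication by $a$. Every open subgroup of $H$ acts by a nontrivial character, so it has zero cohomology. The function $b$ is a nonzero cocycle on $\Gamma$ which vanishes on $H$. It is not a coboundary, because $M^H = 0$. Tensoring with an infinite-dimensional Banach space makes $H^1(\Gamma,M)$ infinite-dimensional. By Remark~\ref{R:comparison}, the same modules are counterexamples for the Lie algebras.
\end{example}

Next, the reductive case of Theorem~\ref{T:mixed} does not extend to solvable subalgebras.

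\begin{example} \label{E:borel}
Let $K$ have characteristic $0$, let $\fg = \mathfrak{sl}_2$ with its usual basis $e,h,f$, and put $\fb = Kh + Ke$. On the Banach space $M$ with orthonormal basis $m_0,m_1,\dots$, set
\[
e m_i = m_{i-1}, \qquad h m_i = -2(i+1) m_i, \qquad f m_i = -(i+1)(i+2) m_{i+1},
\]
where $m_{-1} = 0$. This is a completed Verma module. The operator $e$ is surjective, and $h$ acts on its kernel $Km_0$ by $-2$, so $H^\bullet(\fb,M) = 0$. The map which kills $\fb$ and sends $f$ to $m_0$ is a cocycle on $\fg$. It is not a coboundary, because $M^{\fb} = 0$.

The statement of \cite[Conjecture~5.3]{carter-kedlaya} uses the word ``pro-nilpotent'', where the introduction of that paper says ``nilpotent''. If all pro-$p$ subgroups are allowed, then exponentiating $M$ refutes the conjecture even for small open subgroups of $\mathrm{SL}_2(\Zp)$.
\end{example}

We do not know the answer to the following.

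\begin{question}
Which non-nilpotent subalgebras $\fh \subseteq \fg$ satisfy (a) of Theorem~\ref{T:mixed}? By Example~\ref{E:borel}, this cannot be tested on finite-dimensional modules.
\end{question}

Finally, Theorem~\ref{T:main} is false for actions which are only continuous.

\begin{example} \label{E:continuous}
Take $K = \Fp((\pi))$, and take $\Gamma$ and $H$ as in Example~\ref{E:affine}. Let $\tau$ be translation by $1$ and let $\eta$ be multiplication by $1+p^2$, a generator of $H$. A continuous isometric action of $\Gamma$ on a Banach space amounts to isometric automorphisms $\tau,\eta$ with $\eta\tau\eta^{-1} = \tau^{1+p^2}$ whose $p^j$-th powers tend pointwise to $1$. We construct a linear Banach $\Gamma$-module $M$ with $H^\bullet(H,M) = 0$ and $H^1(\Gamma,M) \neq 0$.

Let $\sigma$ be the substitution $T \mapsto (1+T)^{1+p^2} - 1$. It has infinite order, and $\Fp((T))$ is finite over $\Fp((f))$ for each nonzero $f \in T\Fp[[T]]$. Hence $\sigma - 1$ is injective on $T\Fp[[T]]$, and its transpose is surjective on continuous linear forms. So there is a nondecreasing function $\rho$ such that the coefficient of $T^i$ in $f$ is a fixed $\Fp$-linear combination of the coefficients of degree at most $\rho(i)$ in $\sigma f - f$. The same formula then holds for $f \in TK[[T]]$.

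Call $w: \ZZ_{\geq 0} \to \ZZ_{\geq 0}$ \emph{slow} if it is nondecreasing and unbounded, $w(0) = 0$, and $w(\rho(i)) \leq w(i)+1$ for all $i$. Any nonnegative function tending to $\infty$ is bounded below by a slow one: take jumps of size $1$ at a sufficiently sparse sequence of points. For slow $w$, let $E_w$ be the Banach space of series $\sum c_i T^i \in K[[T]]$ with $v(c_i) + w(i) \to \infty$, with the valuation $\min_i (v(c_i)+w(i))$. It carries a continuous isometric action of $\Gamma$, with $\tau = 1+T$ and $\eta = \sigma$. By the choice of $\rho$,
\begin{equation} \label{eq:slow}
v(\sigma f - f) \leq v(f) + 1 \qquad (f \in E_w,\ f(0) = 0).
\end{equation}

Call a linear isometric Banach $\Gamma$-module $L$ \emph{good} if $v(L \setminus \{0\}) \subseteq \ZZ$ and $v((\eta-1)m) \leq v(m)+2$ for all $m \in L$. We claim that a good $L$ embeds isometrically into a good $L'$ with $L \subseteq (\eta-1)L'$.

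The subspace $(\eta-1)L$ is closed. As $K$ is discretely valued, it has an orthogonal complement with an orthonormal basis $(x_\alpha)$. Let $T$ act on $L$ as $\tau-1$. Then $T^i x_\alpha \to 0$, so we may choose slow functions $w_\alpha$ with $w_\alpha(i) \leq v(T^i x_\alpha)$. The map $E_{w_\alpha} \to L$ given by $f \mapsto f x_\alpha$ then has norm at most $1$. Form the orthogonal sum
\[
L' = L \oplus \widehat{\bigoplus}_\alpha E_{w_\alpha} y_\alpha, \qquad v(f y_\alpha) = v(f) - 2,
\]
and extend $\tau$ and $\eta$ by
\[
\tau(f y_\alpha) = (1+T) f y_\alpha, \qquad \eta(f y_\alpha) = \sigma(f) y_\alpha + \sigma(f) x_\alpha.
\]
These are isometric automorphisms satisfying the required relation. Their $p^j$-th powers tend pointwise to $1$; for $\eta$, this follows from $(\eta^{p^j}-1) y_\alpha = (\eta-1)^{p^j-1} x_\alpha \to 0$.

Write $z \in L'$ as $m + \sum (c_\alpha + f_\alpha) y_\alpha$ with $m \in L$, $c_\alpha \in K$, $f_\alpha(0) = 0$, and put $s = \min_\alpha v(f_\alpha)$. Then
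\[
(\eta-1)z = \Bigl( (\eta-1)m + \sum c_\alpha x_\alpha \Bigr) + \sum \sigma(f_\alpha) x_\alpha + \sum (\sigma f_\alpha - f_\alpha) y_\alpha.
\]
Taking all $f_\alpha = 0$ shows that $L \subseteq (\eta-1)L'$. In general, the last term is orthogonal to $L$ and has valuation at most $s-1$ by \eqref{eq:slow}. The middle term has valuation at least $s$, so it does not affect the valuation of the sum. Therefore
\[
v((\eta-1)z) \leq \min\bigl\{ v(m)+2,\ \min_\alpha v(c_\alpha),\ s-1 \bigr\} \leq v(z)+2,
\]
which proves the claim.

Start from $L_0 = \{f \in E_w : f(0) = 0\}$ for some slow $w$; it is good by \eqref{eq:slow}. Put $L_{j+1} = L_j'$, and let $M$ be the completion of $\bigcup_j L_j$. Then $M$ is good, so $\eta-1$ is injective with closed image. The image is also dense, so $\eta-1$ is bijective and $H^\bullet(H,M) = 0$. On the other hand, the element $1 \in E_w$ defines a cocycle $\gamma \mapsto \gamma(1) - 1$ with values in $L_0 \subseteq M$. It vanishes on $H$ and takes $\tau$ to $T \neq 0$. Since $M^H = 0$, its class in $H^1(\Gamma,M)$ is nonzero.
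\end{example}

\end{document}
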